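\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Patterns of primes and the horizontal Sato--Tate law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the horizontal Sato--Tate law for the Kloosterman sums $S(m,n;c)$ along a set of $X^{1-o(1)}$ moduli $c\le X$, independent of $m$ and $n$, each of which is a product of four primes of comparable size. In particular, the values $S(m,n;c)/\sqrt c$ at products of four primes are dense in $[-16,16]$. The proof rests on linear patterns of primes, built from a conic, on which the local factors of many Kloosterman sums coincide.
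\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kloosterman and Rademacher, the precision of the circle method has been tied to our knowledge of the sums
\[
S(m,n;c)=\sum_{\substack{d \bmod c\\ (d,c)=1}} e\left(\frac{md+n\bar d}{c}\right),\qquad e(x)=e^{2\pi i x},\quad d\bar d\equiv 1 \!\!\pmod c,
\]
and of their analogues with multiplier systems. For a prime $p\nmid mnx$, Weil's bound allows us to write
\[
S(m\bar x,n\bar x;p)=2\sqrt p\,\cos\theta_p(x),\qquad 0\le \theta_p(x)\le \pi.
\]
We put $\theta_p(x)=0$ if $p\mid mnx$, so that $\theta_p$ is an even function of $x$ modulo $p$. To a product $c$ of primes $p_1<\dots<p_k$ we attach the angles
\[
\Theta(c)=\bigl(\theta_{p_1}(c/p_1),\dots,\theta_{p_k}(c/p_k)\bigr)\in[0,\pi]^k.
\]
If $(c,mn)=1$, the Chinese remainder theorem gives
\begin{equation}\label{eq:crt}
K(c):=\frac{S(m,n;c)}{\sqrt c}=\prod_{i=1}^k 2\cos\theta_{p_i}(c/p_i)\in[-2^k,2^k].
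\end{equation}

To go beyond Weil's bound in a sum over $c$ one has to understand how these numbers oscillate. The standard tool is the trace formula of Kuznetsov \cite{Ku}, which detects cancellation among the moduli $c\le x$ once $x$ is somewhat larger than $|mn|^{1/3}$ (see \cite{ST}). Andersen and Wu \cite{AW} combined its half-integral weight version with a hybrid subconvexity bound to estimate the tail of Rademacher's series for the partition function. In half-integral weight the sums can be evaluated in terms of roots of quadratic congruences, and such roots are well understood even for prime moduli \cite{DFI}. The classical sums have no such evaluation, and the trace formula controls only their linear averages.

How are the values $K(c)$ distributed when $m$ and $n$ are fixed and nonzero? Katz \cite{Ka88} proved that the angles $\theta_p(x)$, as $x$ varies modulo a large prime $p$, follow the Sato--Tate measure
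\[
d\mu=\tfrac 2\pi\sin^2\theta\,d\theta.
\]
His horizontal conjecture \cite{Ka80} predicts the same law for $\theta_p(1)$ as $p$ varies. For products of $k$ large primes one expects $\Theta(c)$ to follow $\mu^{\otimes k}$. It is not even known that $K(p)$ changes sign infinitely often.

In 1995, Michel \cite{Mi} showed that $|K(p_1p_2)|$ is often bounded away from zero. In 2007, Fouvry and Michel \cite{FM} combined the theorems of Katz and Kuznetsov with a sieve and found infinitely many sign changes among moduli with at most $23$ prime factors. This number was lowered to $18$ by Sivak-Fischler \cite{SF}, to $15$ by Matom\"aki \cite{Ma}, to $7$ by Xi \cite{Xi}, and to $6$ by Zhang and Zhong \cite{ZZ}. In 2026 it was lowered to $5$ by Xiao \cite{Xiao}, to $4$ by Xiao and Li \cite{XL}, and to $3$ by Hu, Liu and Zhang \cite{HLZ}; see also \cite{Sign}. The preprint \cite{Wt} obtains sign changes at products of exactly three primes from a weighted first moment, and Drappeau and Maynard \cite{DM} reach two primes assuming the existence of exceptional zeros.

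We know of no result in the literature which determines, for some fixed $k$, even the set of limit points of $K(c)$. Our main result gives the full joint law of the angles, with four primes, on a slightly thinned set of moduli.

\begin{theorem}\label{thm:main}
Let $k\ge 4$, and let $\kappa(X)$ be any function tending to infinity. For every large $X$ there is a set $\cC(X)$ of at least $X(\log X)^{-\kappa(X)}$ integers, each a product of $k$ distinct primes in $[X^{1/k}/\kappa(X),\,X^{1/k}]$, such that
\[
\lim_{X\to\infty}\frac1{|\cC(X)|}\sum_{c\in\cC(X)}f(\Theta(c))=\int_{[0,\pi]^k}f\,d\mu^{\otimes k}
\]
for every continuous function $f$. The set $\cC(X)$ does not depend on $m$ and $n$, and the convergence is uniform in the range
\begin{equation}\label{eq:range}
1\le |mn|\le \exp\bigl(X^{1/(k+1)}\bigr).
\end{equation}
\end{theorem}

The set $\cC(X)$ is defined by the primality of certain linear forms, with no reference to exponential sums. Taking $\kappa(X)=\log\log X$ and using \eqref{eq:crt}, we see that each sign of $K(c)$ occurs for asymptotically half of its elements. We also obtain the following.

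\begin{corollary}\label{cor:dense}
Fix $mn\ne0$ and $k\ge4$. As $c$ runs over the products of $k$ distinct primes not dividing $mn$, the points $\Theta(c)$ are dense in $[0,\pi]^k$ and the values $K(c)$ are dense in $[-2^k,2^k]$.
\end{corollary}

Thus Weil's bound is sharp on these moduli, with either sign, for every fixed $m$ and $n$. With three primes the method gives sign changes of the true order of magnitude, at moduli whose prime factors are almost equal.

\begin{theorem}\label{thm:three}
Let $0<\delta<1$, let $X$ be large in terms of $\delta$, and suppose that $1\le|mn|\le\exp(X^{1/4})$. Then each of the inequalities
\[
K(c)\ge \tfrac1{8000},\qquad K(c)\le-\tfrac1{8000}
\]
holds for $\gg_\delta X(\log X)^{-8}$ integers $c$ which are coprime to $mn$ and are products of three distinct primes in $[(1-\delta)X^{1/3},X^{1/3}]$.
\end{theorem}

In both theorems the moduli may be as small as a power of $\log|mn|$, far below the range of the trace formula. We stress that we do not prove equidistribution over \emph{all} products of $k$ primes, and that the method gives nothing for one or two primes (see the end of Section~\ref{sec:patterns}).

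Neither proof uses automorphic forms. The difficulty in \eqref{eq:crt} is that Katz's theorem describes the factor at one prime, while the other factors could conspire with it. We choose families of moduli which share one prime and on which the other factors repeat so often that they cannot do so. In Section~\ref{sec:patterns} we carry out this plan, assuming two propositions. The first supplies the repetitions. It is proved in Section~\ref{sec:conic} using the tangent lines of a conic. The second is a form of Katz's theorem along the linear patterns of primes counted by Green, Tao and Ziegler \cite{GT,GT2,GTZ}. It is proved in Section~\ref{sec:monodromy} by an argument in the spirit of the work of Fouvry, Kowalski and Michel \cite{FKM1,FKM2} on Gowers norms and sums of products of trace functions.

\section{Kloosterman sums on patterns of primes}\label{sec:patterns}

Here we deduce Theorems~\ref{thm:main} and \ref{thm:three} from Propositions~\ref{prop:conic} and \ref{prop:vertical} below. We write $\E$ for an average over a finite set, $[H]=\{1,\dots,H\}$, and
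\[
U_\nu(\theta)=\frac{\sin(\nu+1)\theta}{\sin\theta}\qquad(\nu\ge0).
\]
We have $U_0=1$, $|U_\nu|\le\nu+1$, and $\int U_\nu\,d\mu=0$ for $\nu\geq1$. Equidistribution with respect to $\mu^{\otimes k}$ is equivalent to the vanishing, in the limit, of the averages of $\prod_jU_{\nu_j}(\theta_j)$ for all $(\nu_1,\dots,\nu_k)\ne0$. Throughout, $k\ge3$ and $N=X^{1/k}$, and all estimates are uniform in the range \eqref{eq:range}. In that range
\begin{equation}\label{eq:omega}
\#\{p: p\mid mn\}\ll N^{k/(k+1)}.
\end{equation}

Let $\Psi$ be a finite set of pairwise non-proportional linear forms on $\Z^k$ with integer coefficients. We call $\Psi$ a \emph{pattern} if for every prime $q$ there is a $z\in\Z^k$ such that $q$ divides none of the values $\psi(z)$, $\psi\in\Psi$. For a compact convex set $\Omega\subset\R^k$ on which no form in $\Psi$ has a zero, put
\[
\cP(N)=\{z\in\Z^k\cap N\Omega:\ |\psi(z)|\text{ is prime for all }\psi\in\Psi\}.
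\]
The main theorem of \cite{GT}, whose hypotheses were established in \cite{GT2,GTZ}, gives
\begin{equation}\label{eq:GT}
|\cP(N)|=\bigl(\mathfrak S\operatorname{vol}(\Omega)+o(1)\bigr)\frac{N^k}{(\log N)^{|\Psi|}},
\end{equation}
where the constant $\mathfrak S\ge0$ is positive exactly when $\Psi$ is a pattern. For a pattern we always take $\Omega$ to be a closed cube of positive volume, with sides parallel to the axes, at every point of which the numbers $|\psi|$ are distinct and lie in $(0,1]$. Then the signs of the $\psi(z)$ and the order of the primes $|\psi(z)|$ are the same for all $z\in\cP(N)$. These primes are at most $N$ and are $\gg_{\Psi,\Omega} N$.

A \emph{frame} is a tuple $T=(\psi_1,\dots,\psi_k)$ of linearly independent forms in $\Psi$. For $z\in\cP(N)$ we put
\[
c(T,z)=\prod_{j=1}^k|\psi_j(z)|,\qquad Q_i(T)=\prod_{j\ne i}\psi_j,\qquad \vartheta_i(T,z)=\theta_{|\psi_i(z)|}\bigl(Q_i(T)(z)\bigr).
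\]
Up to order, the $\vartheta_i(T,z)$ are the coordinates of $\Theta(c(T,z))$. Every form in a pattern is primitive. So if two integral polynomials are congruent modulo $\psi_i$ over $\Q$, then by Gauss's lemma their values at $z$ are congruent modulo $\psi_i(z)$. It follows that
\begin{equation}\label{eq:depends}
\text{the function $\vartheta_i(T,\cdot)$ depends only on $\psi_i$ and on $\pm Q_i(T)$ modulo $\psi_i$.}
\end{equation}

The following proposition, proved in the next section, produces $H^3$ frames which have only $3H^2$ angles among them.

\begin{proposition}\label{prop:conic}
For every $H\ge1$ there is a pattern on $\Z^3$ consisting of $3H^2$ forms $\xi_{tu}$, $\eta_{su}$, $\zeta_{st}$, where $s,t,u\in[H]$, with the following properties. Each triple $(\xi_{tu},\eta_{su},\zeta_{st})$ is a frame, and the classes
\[
\eta_{su}\zeta_{st}\bmod \xi_{tu},\qquad \xi_{tu}\zeta_{st}\bmod\eta_{su},\qquad \xi_{tu}\eta_{su}\bmod\zeta_{st}
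\]
are independent of $s$, of $t$, and of $u$, respectively.
\end{proposition}

In Section~\ref{sec:monodromy} we show that angles at a \emph{single} prime of a pattern are independent of one another.

\begin{proposition}\label{prop:vertical}
Let $\Psi$ be a pattern on $\Z^k$, $k\ge3$. Let $T_1,\dots,T_J$ be frames with the same $i$-th form $\psi$, and suppose that $Q_i(T_1),\dots,Q_i(T_J)$ are pairwise non-proportional modulo $\psi$. Then, as $N\to\infty$, the points
\[
\bigl(\vartheta_i(T_1,z),\dots,\vartheta_i(T_J,z)\bigr),\qquad z\in\cP(N),
\]
become equidistributed with respect to $\mu^{\otimes J}$, uniformly in the range \eqref{eq:range}.
\end{proposition}

We also need the Gowers--Cauchy--Schwarz inequality \cite[Appendix~B]{GT}. Let $I$ be a finite set and let $f,g_1,\dots,g_r$ be real functions on $I^r$, where $|g_j|\le1$ and $g_j$ does not depend on the $j$-th coordinate. Then $r$ applications of the Cauchy--Schwarz inequality give
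\begin{equation}\label{eq:box}
\Bigl|\E_{x\in I^r}f(x)\prod_{j=1}^rg_j(x)\Bigr|^{2^r}\le\E_{x^0,x^1\in I^r}\ \prod_{\omega\in\{0,1\}^r}f(x^\omega),\qquad x^\omega=(x_1^{\omega_1},\dots,x_r^{\omega_r}).
\end{equation}

We now prove Theorem~\ref{thm:main}. Fix $k\ge4$ and $H\ge1$. We build a pattern in the variables
\[
z=(y,v,w)\in\Z^{k-4}\times\Z^3\times\Z.
\]
When $k=4$, the variables $y$ and the index $h$ below are absent. Choose $v_0\in\Z^3$ at which none of the forms of Proposition~\ref{prop:conic} vanishes. For each such form $\phi$ and each $h\in[H]^{k-4}$, put
\[
\phi^h(y,v)=\phi\bigl(v+W(h\cdot y)v_0\bigr),\qquad W=(3H^{k-2}+k-4)!.
\]
Let $\Psi_0$ consist of the $\phi^h$ and the coordinates $y_j$. These forms are pairwise non-proportional, because setting $y=0$ recovers $\phi$, and the coefficients of $y$ then recover $h$. They form a pattern on $\Z^{k-1}$. Indeed, if $q\le|\Psi_0|$ then $q\mid W$, so we may take all $y_j=1$ and choose $v$ by Proposition~\ref{prop:conic}. If $q>|\Psi_0|$, then no form vanishes identically modulo $q$, and fewer than $q$ hyperplanes do not cover $\F_q^{k-1}$.

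Let $M$ be $kH$ times the largest absolute value of a coefficient of a form in $\Psi_0$. Let $\cL(M)$ be the set of linear forms in $(y,v)$ with integer coefficients in $[-M,M]$, and define
\[
\ell_\lambda=w+W'\lambda,\qquad W'=|\cL(M)|!,\qquad \Psi=\Psi_0\cup\{\ell_\lambda:\lambda\in\cL(M)\}.
\]
Then $\Psi$ is a pattern on $\Z^k$. Once $(y,v)$ has been chosen for a prime $q$, we take $w=1$ if $q\mid W'$; otherwise $w$ has to avoid fewer than $q$ residue classes. Let $\cT$ be the set of frames
\begin{equation}\label{eq:frames}
T=\bigl(y_1,\dots,y_{k-4},\ \xi^h_{tu},\ \eta^h_{su},\ \zeta^h_{st},\ \ell_\lambda\bigr),\qquad (h,s,t,u)\in[H]^{k-1},\quad\lambda\in\cL(M).
\end{equation}
Distinct frames in $\cT$ have distinct underlying sets of forms.

\begin{lemma}\label{lem:weyl}
Let $\nu=(\nu_1,\dots,\nu_k)\ne0$, let $b_T\in[-1,1]$ for $T\in\cT$, and put
\[
G(T,z)=b_T\prod_{j=1}^kU_{\nu_j}(\vartheta_j(T,z)).
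\]
If $N$ is large in terms of $H$ and $\nu$, then
\[
\E_{z\in\cP(N)}\ \E_{T\in\cT}G(T,z)\ll_{k,\nu}H^{-1/2^{k-1}}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\nu_k\ne0$, and put $i=k$ and $r=k-1$. Fix $\lambda$, and write $T_x$ for the frame \eqref{eq:frames} with $x=(h,s,t,u)\in[H]^r$. We claim that for $j<k$ the angle $\vartheta_j(T_x,z)$ does not depend on the $j$-th coordinate of $x$. By \eqref{eq:depends}, this holds for $j\le k-4$ because $\phi^h$ modulo $y_j$ does not depend on $h_j$. For the other three values of $j$ it follows from \eqref{eq:depends} and Proposition~\ref{prop:conic}. Hence H\"older's inequality in $z$ and \eqref{eq:box} give
\begin{equation}\label{eq:afterCS}
\Bigl|\E_z\E_xG(T_x,z)\Bigr|^{2^r}\ll_{k,\nu}\E_{x^0,x^1}\Bigl|\E_z\prod_{\omega\in\{0,1\}^r}b_{T_{x^\omega}}U_{\nu_i}\bigl(\vartheta_i(T_{x^\omega},z)\bigr)\Bigr|.
\end{equation}
The pairs $x^0,x^1$ which agree in some coordinate make up a proportion at most $r/H$. For any other pair the $2^r$ points $x^\omega$ are distinct. The polynomials $Q_k(T_x)$ do not involve $w$, so by unique factorization they are pairwise non-proportional modulo $\ell_\lambda$. By Proposition~\ref{prop:vertical}, the average over $z$ for such a pair tends to zero. So \eqref{eq:afterCS} is $O_{k,\nu}(1/H)$ for large $N$, and we finish this case by averaging over $\lambda$.

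Now suppose that $\nu_k=0$, and choose $i<k$ with $\nu_i\ne0$. Here we use shifts of the kind that appear in the $q$-analogue of van der Corput's method \cite{HB}. Fix the first $k-1$ forms $\psi_1,\dots,\psi_{k-1}$ in \eqref{eq:frames}, and call the frame $T(\lambda)$. The angles $\vartheta_j(T(\lambda),z)$ with $j<k$ make sense for every integral form $\lambda$ in $(y,v)$, and we put $b_{T(\lambda)}=0$ for $\lambda\notin\cL(M)$. Let $r=k-2$, and index the coordinates of $x\in[H]^r$ by the $j<k$ with $j\ne i$. By the choice of $M$ we have
\begin{equation}\label{eq:shift}
\sum_{\lambda\in\cL(M)}G(T(\lambda),z)=\sum_{\lambda_0\in\cL(2M)}\E_xG(T_x,z),\qquad T_x=T\Bigl(\lambda_0+\sum_jx_j\psi_j\Bigr).
\end{equation}
Fix $\lambda_0$. For $j\ne i,k$, the class of $Q_j(T_x)$ modulo $\psi_j$ does not depend on $x_j$. Since $U_{\nu_k}=1$, the inequality \eqref{eq:afterCS} holds again, and only frames in $\cT$ contribute to its right side. The last forms of the $T_x$ are distinct modulo $\psi_i$, and each has coefficient $1$ at $w$. So the $Q_i(T_x)$ are pairwise non-proportional modulo $\psi_i$, and \eqref{eq:afterCS} is $O_{k,\nu}(1/H)$ as before. The lemma follows from \eqref{eq:shift} and the inequality $|\cL(2M)|\le2^{k-1}|\cL(M)|$.
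\end{proof}

The permutation which arranges the primes of $c(T,z)$ in increasing order depends only on $T$. For each of the $k!$ permutations, we apply Lemma~\ref{lem:weyl} with $b_T$ the indicator function of the corresponding frames, and with $\nu$ permuted accordingly. Writing $U_\nu(\Theta)=\prod_jU_{\nu_j}(\Theta_j)$, we obtain
\begin{equation}\label{eq:sorted}
\E_{z\in\cP(N)}\ \E_{T\in\cT}U_\nu\bigl(\Theta(c(T,z))\bigr)\ll_{k,\nu}H^{-1/2^{k-1}}\qquad(\nu\ne0).
\end{equation}

Next we show that few moduli are counted twice in \eqref{eq:sorted}. Suppose that $c(T,z)=c(T',z')$ with $(T,z)\ne(T',z')$. Matching prime factors gives $z'=Az$, where $A$ belongs to a finite subset of $\GL_k(\Q)$ which depends only on $\Psi$.

We claim that for large $N$ some form $\psi\circ A$, $\psi\in\Psi$, is proportional to no form in $\Psi$. If not, then each constant of proportionality is one of finitely many rational numbers, and up to sign it is a ratio of two primes of size $\gg N$. So it equals $\pm1$. Then $z$ and $z'$ give rise to the same set of $|\Psi|$ primes. Since the order and the signs of the forms are constant on $\Omega$, we get $\psi(z')=\psi(z)$ for all $\psi$. This forces $z'=z$ and then $T'=T$, which proves the claim.

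We may therefore apply \eqref{eq:GT} to $|\Psi|+1$ forms on the lattice $\Z^k\cap A^{-1}\Z^k$ and the set $\Omega\cap A^{-1}\Omega$. It shows that only $O(|\cP(N)|/\log N)$ points $z$ are involved in a coincidence. Thus the set
\[
\cC_H(X)=\{c(T,z):T\in\cT,\ z\in\cP(N)\}
\]
has $(1+o(1))|\cT||\cP(N)|\gg_HX(\log X)^{-|\Psi|}$ elements, and \eqref{eq:sorted} holds for the unweighted average over $\cC_H(X)$.

Finally, choose an increasing sequence $X_H\to\infty$ with the following properties. For $X\ge X_H$, the last estimate holds for all $\nu\ne0$ with $\max_j\nu_j\le H$, the set $\cC_H(X)$ has at least $X(\log X)^{-\kappa(X)}$ elements, and their prime factors are at least $X^{1/k}/\kappa(X)$. Taking $\cC(X)=\cC_H(X)$ for $X_H\le X<X_{H+1}$ proves Theorem~\ref{thm:main}.

\medskip

We turn to Theorem~\ref{thm:three}. Consider the following eight forms in $(w,u,v)\in\Z^3$:
\[
w,\qquad \ell=w-2u+2v,\qquad
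\begin{aligned}
a&=w+u,& b&=w+v,& d&=w+2u,\\
a'&=w-v,& b'&=w-u,& d'&=w-2v.
\end{aligned}
\]
They all equal $1$ at $(1,0,0)$, so they form a pattern. We choose $\Omega$ close to $(1-\delta/2,0,0)$, so that they take values in $[1-\delta,1]$ on $\Omega$. Each of the eight moduli
\begin{equation}\label{eq:eight}
\ell wa,\quad \ell wb,\quad \ell ad,\quad wbd,\qquad \ell wa',\quad \ell wb',\quad \ell a'd',\quad wb'd'
\end{equation}
comes from a frame. Since $w+d=2a$ and $\ell+d=2b$, we have
\[
\ell w\equiv-\ell d \!\!\pmod a,\qquad \ell w\equiv-wd\!\!\pmod b,\qquad \ell a\equiv wb\!\!\pmod d.
\]
The same congruences hold with $a',b',d'$ in place of $a,b,d$. We also have
\[
\ell a\equiv-\ell b',\qquad \ell b\equiv-\ell a',\qquad bd\equiv b'd'\pmod w.
\]
By \eqref{eq:depends}, the $18$ angles of the moduli \eqref{eq:eight} at primes other than $\ell$ fall into nine equal pairs. If none of the eight primes divides $mn$, then by \eqref{eq:crt} the product of the eight values $K(c)$ is the square of a real number times
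\begin{equation}\label{eq:six}
\prod_{Q\in\{wa,\,wb,\,ad,\,wa',\,wb',\,a'd'\}}2\cos\theta_\ell(Q).
\end{equation}
Modulo $\ell$ we have
\[
w\equiv2(u-v),\quad a\equiv3u-2v,\quad d\equiv2b\equiv2(2u-v),\quad a'\equiv2u-3v,\quad d'\equiv2b'\equiv2(u-2v).
\]
So the six polynomials $Q$ are pairwise non-proportional modulo $\ell$. By Proposition~\ref{prop:vertical}, the product \eqref{eq:six} is negative for a proportion $\frac12+o(1)$ of $\cP(N)$.

The same proposition with $J=1$ shows that each of the $15$ angles satisfies $|2\cos\theta|<\frac1{20}$ for a proportion at most $\frac1{10\pi}+o(1)$. By \eqref{eq:omega} and \eqref{eq:GT}, the points at which one of the eight primes divides $mn$ make up a proportion $o(1)$. Since $\frac{15}{10\pi}<\frac12$, there are $\gg_\delta X(\log X)^{-8}$ points at which the eight moduli are coprime to $mn$, all the values $|K(c)|$ are at least $20^{-3}$, and the product of the $K(c)$ is negative. Eight numbers with negative product include one of each sign. Each modulus arises from $O(1)$ points, so Theorem~\ref{thm:three} follows.

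\medskip

There is no relation of this kind among products of two odd primes. Indeed, for an odd prime $p$ the classes $\pm q\bmod p$, where $q<p$ is an odd prime, are all distinct, because $p$ is not a sum of two odd numbers. Working through the primes $p$ in order, we can therefore alter the sign of $\cos\theta_p(x)$ on these $O(p/\log p)$ classes so that the product in \eqref{eq:crt} becomes nonnegative for every such $c=pq$. The altered factors are still even and still follow the Sato--Tate law as $x$ varies.

\section{The conic and its pattern}\label{sec:conic}

This section contains the proof of Proposition~\ref{prop:conic}. For distinct integers $s$ and $t$, define linear forms in $v=(\alpha,\beta,\gamma)$ by
\[
B_{st}=\alpha+\beta(s+t)+\gamma st,\qquad \phi_{st}=\frac{B_{st}}{s-t}.
\]
In the projective plane of linear forms, $B_{st}$ is the point where the tangents at $s$ and $t$ to the conic $\{(1,2x,x^2)\}$ meet. Our frames will be the triangles formed by three tangents.

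The coefficients of $B_{st}$ are those of the polynomial $(x+s)(x+t)$. Hence different pairs $\{s,t\}$ give non-proportional forms. If $s,t,u$ are distinct, then evaluating these polynomials at $-s$, $-t$ and $-u$ shows that $\phi_{st},\phi_{tu},\phi_{us}$ are linearly independent. Moreover,
\[
B_{tu}=B_{st}+(u-s)(\beta+\gamma t),\qquad B_{us}=B_{st}+(u-t)(\beta+\gamma s),
\]
and so
\begin{equation}\label{eq:conic}
\phi_{tu}\phi_{us}\equiv-(\beta+\gamma s)(\beta+\gamma t)\pmod{\phi_{st}}.
\end{equation}
The right side does not depend on $u$. It remains to choose the tangents so that the denominators cause no local obstruction.

Call a prime \emph{small} if it is at most $3H^2$, and \emph{large} otherwise. Let $R$ be twice the product of the small primes, so that $4\mid R$.

\begin{lemma}\label{lem:sets}
There are disjoint sets $S_j\subset j+R\Z$ for $j=-1,0,1$, each with $H$ elements, such that each large prime divides $x-x'$ for at most one pair $\{x,x'\}$ of distinct elements of their union.
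\end{lemma}

\begin{proof}
We choose the elements one at a time. The new element $x$ is taken in the required class modulo $R$ and distinct from the earlier elements. For each large prime $q$ which divides a difference of two distinct earlier elements, we also require $x$ to be incongruent modulo $q$ to all the earlier elements. This is possible by the Chinese remainder theorem, since there are fewer than $3H<q$ of them.

If a large prime divides $x-x'$ for an earlier $x'$, then it divides no earlier difference. For the same reason it cannot divide $x-x''$ for a second earlier element $x''$.
\end{proof}

For $s\in S_{-1}$, $t\in S_0$ and $u\in S_1$, put
\begin{equation}\label{eq:forms}
\xi_{tu}=\phi_{tu},\qquad\eta_{su}=\phi_{us},\qquad\zeta_{st}=\phi_{st}.
\end{equation}

\begin{lemma}\label{lem:local}
For every prime $q$ there is a $v\in\Z^3$ at which all $3H^2$ forms \eqref{eq:forms} are $q$-adic units.
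\end{lemma}

\begin{proof}
Suppose that $q$ is small, and take $v=(1,0,-1)$. The values are
\[
\frac{1-tu}{t-u},\qquad\frac{1-us}{u-s},\qquad\frac{1-st}{s-t}.
\]
Modulo $R$, the numerators are $1,2,1$ and the denominators are $-1,2,-1$. Since $q\mid R$ and $4\mid R$, each quotient is a $q$-adic unit.

Suppose that $q$ is large and divides none of the denominators. The numerators define at most $3H^2<q$ planes in $\F_q^3$, and we take $v$ outside their union.

In the remaining case $q$ is large and, by Lemma~\ref{lem:sets}, divides the denominator of exactly one of the forms, say $\phi_{xx'}$. For any other form $\phi_{yy'}$ in \eqref{eq:forms} we have $y\not\equiv y'$, whereas $x\equiv x'\pmod q$. So $B_{yy'}$ and $B_{xx'}$ correspond to different monic polynomials over $\F_q$, and they are not proportional modulo $q$. Thus the other numerators cut out fewer than $q$ lines in the plane $B_{xx'}=0$ of $\F_q^3$. Choose $v\in\Z^3$ whose reduction lies in this plane and on none of the lines. After adding a suitable multiple of $q$ to $\alpha$ we have $B_{xx'}(v)=x-x'$, and then all the values are units.
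\end{proof}

The vectors $v\in\Q^3$ at which all the forms \eqref{eq:forms} are integers make up a lattice $\Lambda$ of rank $3$. The vector in Lemma~\ref{lem:local} can be moved into $\Lambda$ by multiplying it by an integer prime to $q$. So, after we identify $\Lambda$ with $\Z^3$ and each $S_j$ with $[H]$, the forms \eqref{eq:forms} are a pattern. The three independence statements follow from \eqref{eq:conic} and its cyclic permutations. This proves Proposition~\ref{prop:conic}.

\section{Monodromy and equidistribution}\label{sec:monodromy}

It remains to prove Proposition~\ref{prop:vertical}. We will fix the prime $|\psi(z)|$ and remove all the other primality conditions by \eqref{eq:box}. This costs a power of $\log N$, while Deligne's theorem saves a power of $N$. In the two lemmas below, $p\nmid 2mn$ is a prime and $\nu=(\nu_1,\dots,\nu_J)\ne0$.

We first recall what we need about the Kloosterman sheaf $\mathcal K$, normalized to have weight $0$ (see \cite[Theorems~4.1.1 and 11.1]{Ka88}). It is lisse of rank $2$ on $\mathbb G_m/\F_p$ and pure, it has trivial determinant, and its trace at $x$ is $-S(x,1;p)/\sqrt p$. It is tame at $0$ and totally wild at $\infty$, with both breaks equal to $\frac12$. Its geometric monodromy group is $\SL_2$.

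We also use the Goursat--Kolchin--Ribet criterion (see \cite[Proposition~1.8.2]{Ka90} and \cite[Section~2]{FKM2}). Suppose that $\cF_1,\dots,\cF_J$ are lisse sheaves of rank $2$ on an open subset of the affine line, each with geometric monodromy group $\SL_2$, and that no two of them are geometrically isomorphic up to a twist of rank $1$. Then the geometric monodromy group of their direct sum is $\SL_2^J$. The following lemma is a standard consequence.

\begin{lemma}\label{lem:curve}
Let $P_1,\dots,P_J\in\F_p[t]$ be pairwise non-proportional squarefree polynomials of degree $d\ge1$. Then
\[
\E_{t\in\F_p}\prod_{j=1}^JU_{\nu_j}\bigl(\theta_p(P_j(t))\bigr)\ll_{d,\nu}p^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\cF_j$ be the pullback of $\mathcal K$ by $t\mapsto mnP_j(t)^{-2}$. It is lisse on the affine line away from the roots of $P_j$, where its trace is $-2\cos\theta_p(P_j(t))$. Its geometric monodromy group has finite index in the connected group $\SL_2$, so it equals $\SL_2$.

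The wild inertia group at $\infty$ acts on $\mathcal K$ through a nontrivial finite $p$-subgroup of $\SL_2$. Since $p$ is odd, it does not act by scalars. At a root of $P_j$ our map has a pole of order $2$, which is tamely ramified. So the inertia group at that root does not act on $\cF_j$ by scalars either.

For $j\ne j'$, one of $P_j$ and $P_{j'}$ has a root in $\overline{\F}_p$ which the other does not have. At that point one sheaf is lisse and the other has nonscalar inertia, so they are not twists of each other. By the criterion above, the sheaf
\[
\mathcal G=\bigotimes_{j=1}^J\operatorname{Sym}^{\nu_j}\cF_j
\]
is geometrically irreducible and nontrivial on the complement $V$ of all the roots. Hence $H^2_c(V_{\overline{\F}_p},\mathcal G)=0$.

The sheaf $\mathcal G$ is tame at $\infty$, and its breaks at each of the at most $dJ$ roots are at most $1$. By the Euler--Poincar\'e formula, $\dim H^1_c(V_{\overline{\F}_p},\mathcal G)\ll_{d,\nu}1$. Deligne's theorem \cite{De} now shows that the sum of the traces of $\mathcal G$ over $V(\F_p)$ is $O_{d,\nu}(\sqrt p)$. Up to a constant sign these traces are the products in the lemma, and the roots contribute $O_{d,\nu}(1)$.
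\end{proof}

In two or more variables, the cancellation persists against arbitrary bounded functions of linear forms.

\begin{lemma}\label{lem:forms}
Let $d\ge2$. Let $Q_1,\dots,Q_J\in\F_p[x_1,\dots,x_d]$ be pairwise non-proportional, each a product of $d$ linearly independent linear forms, and put
\[
\Phi(x)=\prod_{j=1}^JU_{\nu_j}\bigl(\theta_p(Q_j(x))\bigr).
\]
Then for any linear forms $L_1,\dots,L_r$ and any functions $g_i:\F_p\to[-1,1]$ we have
\[
\E_{x\in\F_p^d}\Phi(x)\prod_{i=1}^rg_i(L_i(x))\ll_{d,r,\nu}p^{-1/2^{r+1}}.
\]
\end{lemma}

\begin{proof}
Call the average $\Sigma$. Since $d\ge2$, we can choose nonzero vectors $w_i$ with $L_i(w_i)=0$. Replace $x$ by $x+\sum_it_iw_i$ and average over $(t_1,\dots,t_r)\in\F_p^r$. The factor involving $g_i$ does not depend on $t_i$. So H\"older's inequality in $x$, the inequality \eqref{eq:box}, and a translation of $x$ give
\begin{equation}\label{eq:cube}
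|\Sigma|^{2^r}\le\E_{h\in\F_p^r}\ \E_{x\in\F_p^d}\ \prod_{\omega\in\{0,1\}^r}\Phi(x+\sigma_\omega),\qquad\sigma_\omega=\sum_{i=1}^r\omega_ih_iw_i.
\end{equation}

The $2^r$ points $\sigma_\omega$ are distinct for all but a proportion $O_r(1/p)$ of the $h$. Fix an $h$ for which they are distinct. Then the $2^rJ$ polynomials $Q_j(x+\sigma_\omega)$ are pairwise non-proportional. Indeed, the part of top degree determines $j$, and $-\sigma_\omega$ is the only common zero of the $d$ factors. So each polynomial defines a different set of $d$ distinct affine hyperplanes.

Now write $x=a+tb$ and average over $a,b\in\F_p^d$ and $t\in\F_p$. If $L(b)\ne0$, the line $a+tb$ meets the hyperplane $L(x)=\rho$ exactly once. It meets a different hyperplane $L'(x)=\rho'$, with $L'(b)\neq0$, at the same point only if
\[
(\rho-L(a))L'(b)=(\rho'-L'(a))L(b).
\]
For fixed $b$, this holds for a proportion at most $1/p$ of the $a$. Hence, for all but a proportion $O(1/p)$ of the pairs $(a,b)$, the polynomials $t\mapsto Q_j(a+tb+\sigma_\omega)$ are squarefree of degree $d$ and have distinct sets of roots. By Lemma~\ref{lem:curve}, the right side of \eqref{eq:cube} is $O(p^{-1/2})$.
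\end{proof}

We can now prove Proposition~\ref{prop:vertical}. Implied constants may depend on $\Psi$, $\Omega$ and $\nu$. By \eqref{eq:GT}, it is enough to show that for each $\nu\ne0$ there is a $\delta>0$ such that
\begin{equation}\label{eq:goal}
\sum_{z\in\cP(N)}\ \prod_{j=1}^JU_{\nu_j}\bigl(\vartheta_i(T_j,z)\bigr)\ll N^{k-\delta}.
\end{equation}
Since $\psi$ is primitive, a unimodular change of variables allows us to write $z=(p,x)$, where $p=|\psi(z)|\asymp N$ is prime and $x\in\Z^d$, with $d=k-1\ge2$ and $|x|\ll N$. By \eqref{eq:omega}, the primes $p\mid mn$ contribute $O(N^{k-1/(k+1)})$.

Fix any other $p$. The summand in \eqref{eq:goal} is the function $\Phi(x)$ of Lemma~\ref{lem:forms} attached to the polynomials $Q_i(T_j)(0,x)$. These satisfy the hypotheses of that lemma over $\Q$, and therefore also modulo $p$ when $N$ is large. The condition $(p,x)\in\cP(N)$ is a conjunction of $O(1)$ conditions, each of which involves only the value of one fixed integral linear form in $x$. There is one condition for each form in $\Psi$ and one for each face of $\Omega$.

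Cover the range of $x$ by $O(1)$ disjoint boxes, so small that on each box these forms and the coordinates of $x$ all take values in intervals of length less than $p$. On such a box, reduction modulo $p$ is injective, and the value of each form is determined by its residue. The image of the box in $\F_p^d$ is defined by one condition on each coordinate. So the contribution of the box to \eqref{eq:goal} can be written as
\[
\sum_{x\in\F_p^d}\Phi(x)\prod_{l=1}^rg_l(L_l(x)),
\]
where $r$ depends only on $\Psi$ and $k$, and the $g_l$ take the values $0$ and $1$. By Lemma~\ref{lem:forms}, this is $O(N^{d-1/2^{r+1}})$, uniformly in $m$ and $n$. Summing over the boxes and over $p\le N$ gives \eqref{eq:goal}, and Proposition~\ref{prop:vertical} follows.

\end{document}
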